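\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\sub{\subseteq}
\def\iso{\cong}
\def\kk{\Bbbk}
\def\ad{\operatorname{ad}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\hgt{\operatorname{ht}}
\def\dd{\mathrm d}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\fc{\mathfrak c}
\def\g{\mathfrak g}
\def\fl{\mathfrak l}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
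\def\cX{\mathcal X}
\def\exG{(\tilde A_1)_3}
\def\exE{(A_7)_3}

\title{On the $\fsl_2$-triples containing a given nilpotent element in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p>2$, and let $\cV$ be the set of nilpotent elements of $\Lie G$ of height at most $2p-3$. We classify all $\fsl_2$-triples $(e,h,f)$ with $e\in\cV$, with no condition on $f$, and show that each nilpotent element outside $\cV$ lies in infinitely many non-conjugate $\fsl_2$-triples. We deduce exactly which nilpotent elements satisfy Kostant's uniqueness theorem. We also find all $G$-stable subsets of the nilpotent cone, closed or not, in which nilpotent orbits are in bijection with orbits of $\fsl_2$-triples. This strengthens theorems of Goodwin--Pengelly and of Goodwin--Pengelly--Stewart--Thomas.
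\end{abstract}

\maketitle

\section{Introduction}

In a complex simple Lie algebra every nilpotent element $e$ is the first entry of an $\fsl_2$-triple $(e,h,f)$, by the Jacobson--Morozov theorem, and Kostant \cite{Kostant} proved that any two such triples are conjugate. We are concerned with what becomes of Kostant's theorem in small characteristic.

Let $G$ be a simple algebraic group over an algebraically closed field $\kk$ of characteristic $p>2$, let $\g=\Lie G$, and let $\cN\sub\g$ be the nilpotent cone. For a $G$-stable subset $\cX$ of $\cN$, taking first entries gives a map
\begin{equation}\label{e:map}
\{G\text{-orbits of $\fsl_2$-triples $(e,h,f)$ with } e,f\in\cX\}\longrightarrow\{G\text{-orbits in }\cX\}.
\end{equation}
Extending the terminology of \cite{GP}, we say that $\cX$ has the \emph{$\fsl_2$-property} if this map is bijective.

For $\cX=\cN$ the map is surjective when $p$ is good, by work of Pommerening \cite{Pommerening}. Stewart--Thomas \cite[Theorems 1.1 and 1.7]{ST} showed that it is bijective exactly when $p$ exceeds the Coxeter number, and that the only orbit it ever misses is the orbit $\exG$ of $G_2$ in characteristic $3$. For classical $G$ and any odd $p$, Goodwin--Pengelly \cite[Theorem 1.1]{GP} found the largest \emph{closed} $G$-stable subset with the $\fsl_2$-property. The strongest result that we know of is due to Goodwin--Pengelly--Stewart--Thomas \cite[Theorem 1.1]{GPST}. They call $\cX$ \emph{monogamous} if \eqref{e:map} is injective, and they determine, partly by computer, the largest closed $G$-stable monogamous subset $\cV$ for every simple $G$.

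These theorems leave three questions. Are there further subsets with the $\fsl_2$-property if closedness is dropped? For which $e$ does Kostant's theorem hold as originally stated, with no condition on $f$? How large are the fibres of \eqref{e:map} when $\cX=\cN$? Our main theorem addresses all three.

To state it we recall that each $e\in\cN$ has a Dynkin cocharacter $\tau$, see \S\ref{ss:orbits}. The \emph{height} $\hgt(e)$ is the largest weight of $\tau$ on $\g$. We put
\begin{equation}\label{e:V}
\cV:=\{e\in\cN\mid \hgt(e)\le 2p-3\}.
\end{equation}
Proposition~\ref{P:V} shows that this is the variety of \cite{GP} and \cite{GPST}. We write $G^e$ and $\g^e$ for the centralizers of $e$.

\begin{Theorem}\label{T:main}
Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p>2$.
\begin{enumerate}
\item An arbitrary $G$-stable subset of $\cN$ has the $\fsl_2$-property if and only if it is contained in $\cV$ and does not contain $\exG$.
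\item For $e\in\cN$ not in $\exG$, the following are equivalent:
\begin{itemize}
\item[(i)] all $\fsl_2$-triples $(e,h,f)$ in $\g$ are $G^e$-conjugate;
\item[(ii)] all $\fsl_2$-triples $(e,h,f)$ with $f\in\cN$ are $G^e$-conjugate;
\item[(iii)] $\hgt(e)\le 2p-3$ and $\ad e$ has no Jordan block of size $p-1$.
\end{itemize}
\item Suppose that $p$ is good for $G$, and let $e\in\cN$. The $\fsl_2$-triples $(e,h,f)$ with $f\in\cN$ form finitely many $G^e$-orbits if and only if $e\in\cV$.
\end{enumerate}
\end{Theorem}

For $\SL_n(\kk)$ and $\Sp_n(\kk)$, condition (iii) says that all parts of the Jordan type of $e$ are less than $p$ and that no two of them add up to $p$. Corollary~\ref{C:classical} covers all classical groups, and for exceptional groups the Jordan blocks of $\ad e$ are tabulated in \cite{Stewart}. The hypothesis on $p$ in (c) cannot be dropped: we give a counterexample for $F_4$ in characteristic $3$.

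We deduce Theorem~\ref{T:main} from a description of the triples themselves. Let $e\in\cV$ be outside $\exG$, and let $\g=\bigoplus_j\g(j)$ be the grading given by $\tau$. We may choose $\tau$ so that $e\in\g(2)$, and there is then a unique $\fsl_2$-triple $(e,h,f)$ with $h=\dd\tau(1)$ and $f\in\g(-2)$. The centralizer $C$ of $\tau$ in $G^e$ acts linearly on
\begin{equation}\label{e:M}
M:=\g^e(p-2)\big/[f,\g^e(p)].
\end{equation}
We write $\exE$ for the additional nilpotent orbit of $E_8$ in characteristic $3$.

\begin{Theorem}\label{T:triples}
Let $G$ be as in Theorem~\ref{T:main}, and let $e\in\cN$ be outside $\exG$.
\begin{enumerate}
\item Suppose that $e\in\cV$. Then $y\mapsto(e,h,f+y)$ induces a bijection
\[
\{C\text{-orbits in }M\}\longrightarrow\{G^e\text{-orbits of $\fsl_2$-triples $(e,h',f')$ in }\g\}.
\]
The dimension of $M$ is the number of Jordan blocks of $\ad e$ of size $p-1$. The zero orbit gives $f'\in G\cdot e$, and every other orbit gives $f'\notin\cV$. If $M\ne0$, then some non-zero orbit gives $f'\in\cN$.
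\item Suppose that $e\notin\cV$. Then the $\fsl_2$-triples $(e,h',f')$ with $f'\in\cN$ form infinitely many $G^e$-orbits. The number of orbits with $f'\in G\cdot e$ is infinite if $e\notin\exE$, and is zero or infinite if $e\in\exE$.
\end{enumerate}
\end{Theorem}

We have not decided which alternative holds for $\exE$, and Theorem~\ref{T:main} does not depend on it. It matters only for the weaker notion of monogamy: Theorem~\ref{T:triples} shows that a $G$-stable subset of $\cN$ not containing $\exE$ is monogamous if and only if it lies in $\cV$.

The monogamy of $\cV$ itself is due to \cite{GP} and \cite{GPST}, and our proof of it needs no machine calculation beyond the classification of nilpotent orbits. For bad $p$, the conjugacy of $h'$ to $h$ in Theorem~\ref{T:triples}(a) was obtained by computer in \cite[\S3.1]{GPST}. The analogue of Theorem~\ref{T:main}(b) for $A_1$-subgroups containing a unipotent element has been studied by Pengelly--Testerman \cite{PT}.

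The paper is organized as follows. Section~\ref{S:prelim} contains a lemma on the Casimir operator and what we need about nilpotent orbits in odd characteristic.

In Section~\ref{S:inV} we prove Theorem~\ref{T:triples}(a). We follow Kostant's method of conjugating $h'$ towards $h$ one weight at a time. For $e\in\cV$ this can break down only in the weights $0$ and $p$, and we show that it does not. What remains is an ambiguity in $f$ of weight $p-2$.

In Section~\ref{S:outV} we prove Theorem~\ref{T:triples}(b), and deduce parts (a) and (b) of Theorem~\ref{T:main}. The infinite families come either from baby Verma modules, as in \cite[\S2.4]{GP}, or from twisting a triple by automorphisms of $\fsl_2(\kk)$. To control the orbit of $f'$ in the second case we lift to characteristic zero. Here we use logarithmic derivatives of relative invariants, a device from the theory of prehomogeneous vector spaces \cite{SK}.

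In Section~\ref{S:count} we compute $M$ for the classical groups, prove Theorem~\ref{T:main}(c) by the tangent space method of Richardson \cite{Richardson}, and give the example in $F_4$.

\section{Preliminaries}\label{S:prelim}

From now on $\kk$ is algebraically closed of characteristic $p>2$, and $G$ is simple unless we say otherwise. An \emph{$\fsl_2$-triple} in $\g$ is a triple $(e,h,f)$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. In that case $(f,-h,e)$ is also an $\fsl_2$-triple. Moreover $f^{[p]}$ commutes with $e$ and $h$, because $(\ad f)^3$ kills both. The adjoint action is written $g\cdot x$.

\subsection{Cocharacters and isogenies}\label{ss:cochar}

Let $\tau$ be a cocharacter of $G$. We write $\g(j,\tau)$, or just $\g(j)$, for its weight spaces, and use notation such as $\g(\ge j)$ and $\g^e(j)$ in the obvious way. The parabolic subgroup with Lie algebra $\g(\ge0)$ is $P=G_\tau\ltimes U$, where $G_\tau$ is the centralizer of $\tau$. For $j>0$ let $U_j$ be generated by the root subgroups of weight at least $j$. There is a surjective homomorphism $U_j\to\g(j)$ with kernel $U_{j+1}$, and if $u\mapsto x$ then
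\begin{equation}\label{e:Uj}
u\cdot w\in w+[x,w]+\g(>i+j)\quad\text{for all }w\in\g(i).
\end{equation}
If $u$ is a product of root elements of weight exactly $j$, then the error term lies in $\g(\ge i+2j)$.

A central isogeny induces isomorphisms on the spaces $\g(j)$ for $j\ne0$. It also induces an equivariant bijection of nilpotent cones, see \cite[\S2.7]{JantzenNO}. An $\fsl_2$-triple is determined by $e$ and $f$, so non-conjugate triples with $e$ and $f$ nilpotent have non-conjugate images under a central isogeny.

\subsection{Some representation theory of \texorpdfstring{$\SL_2(\kk)$}{SL2(k)}}\label{ss:sl2}

For $1\le a\le p$ let $V_a$ be the simple $\SL_2(\kk)$-module of highest weight $a-1$. The standard nilpotent element $e$ acts on it with a single Jordan block, of size $a$. The kernel of $e$ on $V_a\otimes V_b$ is $\Hom_{\kk[e]}(V_a,V_b)$, so its weights, each of multiplicity one, are
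\begin{equation}\label{e:CG}
|a-b|,\ |a-b|+2,\ \dots,\ a+b-2.
\end{equation}
Thus $e$ is injective on the negative weight spaces of $V_a\otimes V_b$. By self-duality its image contains the positive weight spaces.

Modules with all weights at most $p-1$ are tilting, and tensor products and summands of tilting modules are tilting, see \cite[II.E]{JantzenRAG}. Hence each indecomposable tilting module of highest weight at most $2p-2$ is a summand of some $V_a\otimes V_b$, and $e$ has the same two properties on it.

Now let $(e,h,f)$ be an $\fsl_2$-triple in $\g$ which is \emph{graded} by a cocharacter $\tau$, meaning that $e\in\g(2)$, $h=\dd\tau(1)$ and $f\in\g(-2)$. The Casimir operator
\begin{equation}\label{e:Casimir}
\Omega:=(\ad h+1)^2+4\ad f\ad e=(\ad h-1)^2+4\ad e\ad f
\end{equation}
preserves the grading and commutes with $\ad e$ and $\ad f$. Let $B\sub\g$ be its generalized eigenspace for the eigenvalue $1$. This is a direct summand of $\g$ as a graded $\fsl_2(\kk)$-module.

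\begin{Lemma}\label{L:Casimir}
Suppose that $\g(j)=0$ for $|j|>2p-3$.
\begin{enumerate}
\item $B(j)=0$ if $j$ is even and non-zero, or if $|j|>p$.
\item $B(0)=\g^e(0)=\g^f(0)$, $B(p)=\g^e(p)$, $B(-p)=\g^f(-p)$ and $\g^e(p-2)\sub B$.
\item $\g^e(-2)=0$, $[e,\g(0)]=\g(2)$ and $\g^e(0)\cap[e,\g]=0$.
\item For odd $j$ with $-p<j<p-2$, the maps $\ad e:B(j)\to B(j+2)$ and $\ad f:B(j+2)\to B(j)$ are bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:Casimir}, $\Omega$ acts on $\g^e(j)$ as $(j+1)^2$ and on $\g^f(j)$ as $(j-1)^2$. Consider the even or the odd part of $B$. Its top weight space is killed by $\ad e$, so its top weight is $0$ or $-2$ modulo $p$. Likewise its bottom weight is $0$ or $2$ modulo $p$. For the even part, the bound on weights puts the top weight in $\{0,-2\}$ and the bottom weight in $\{0,2\}$, so both are $0$. For the odd part, it shows that the top weight is at most $p$ and the bottom weight is at least $-p$. This proves (a), and (b) follows.

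For (c), we have $\g^e(-2)\sub B(-2)=0$. As $B(2)=0$, the operator $4\ad e\ad f=\Omega-1$ is invertible on $\g(2)$. Also $B(0)\cap[e,\g]=[e,B(-2)]=0$.

In (d) both composites equal $\frac14(\Omega-(j+1)^2)$, which is invertible on $B$ since $j\not\equiv0,-2 \pmod p$.
\end{proof}

\subsection{Nilpotent orbits in odd characteristic}\label{ss:orbits}

A \emph{Dynkin cocharacter} is a cocharacter of $G$ conjugate to one defined by the weighted Dynkin diagram of a nilpotent orbit of the corresponding complex Lie algebra. For such $\tau$ let $\g(2)^{\rm ss}$ be the open subset of $\g(2)$ on which $\tau$ is optimal, in the sense of Kempf--Rousseau theory \cite[\S2.2]{Premet}. By Clarke--Premet \cite{CP}, the following holds for reductive groups in any characteristic. The set $\g(2)^{\rm ss}$ is non-empty, and $\cN$ is the disjoint union of the \emph{strata}
\[
G\cdot\big(\g(2)^{\rm ss}+\g(\ge3)\big),
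\]
one for each conjugacy class of Dynkin cocharacters. Any element of $G$ taking one point of $\g(2)^{\rm ss}+\g(\ge3)$ to another lies in $P$. For $e$ in this set we call $\tau$ a Dynkin cocharacter of $e$, and this defines $\hgt(e)$.

By the Bala--Carter theorem over $\mathbb C$, for each Dynkin cocharacter $\tau$ there is a Levi subgroup $L$, with simple factors $L_1,\dots,L_r$, such that $\tau=\sum\tau_i$ and $\tau_i$ is a distinguished Dynkin cocharacter of $L_i$. In particular the weights of $\tau$ on $\fl=\Lie L$ are even. Take $e=\sum e_i$ in the non-empty open subset of $\fl(2)^{\rm ss}$ where each $e_i\in\fl_i(2)^{\rm ss}$. The optimal parabolic subgroup of $e$ in $G$ contains the torus $Z(L)^\circ\sub G^e$, so $e$ has an optimal cocharacter with values in $L$. Hence $e\in\g(2)^{\rm ss}$. We call $e$ a \emph{Bala--Carter element}, and keep the notation $\tau$, $L$, $L_i$, $e_i$ when discussing it. Since $G^e\sub P$, we have
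\begin{equation}\label{e:Ge}
G^e=C\ltimes R,\qquad C:=G^e\cap G_\tau,\quad R:=G^e\cap U.
\end{equation}

The number of nilpotent orbits is the same as over $\mathbb C$, except that there is one more when $p=3$ and $G$ has type $G_2$ or $E_8$. We refer to \cite{Pommerening,Premet} for good $p$ and to \cite{Stuhler,HS,LS} for bad $p$. As the number is finite, every nilpotent orbit is stable under $\kk^\times$. In each of the two exceptional cases we exhibit in \S\ref{ss:extra} a stratum containing two orbits, and its diagram is not even. All other strata are therefore single orbits. So every element of $\cN$ is conjugate to a Bala--Carter element, apart from those in the two extra orbits $\exG$ and $\exE$. Applying this to $L_i$ we also see that
\begin{equation}\label{e:dense}
(L_i)_{\tau_i}\cdot e_i\text{ is dense in }\fl_i(2),\qquad L_i\cdot e_i\text{ is dense in }L_i\cdot\fl_i(\ge2).
\end{equation}

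We call a group \emph{standard} if it is $\GL_n(\kk)$, or if it is simple, simply connected, not of type $A$, and $p$ is good for it. For a Bala--Carter element of a standard group the following facts hold, see \cite[Theorem 2.3]{Premet} and \cite[Sections 2 and 5]{JantzenNO}.
\begin{itemize}
\item[(S1)] The map $\ad e:\g(j)\to\g(j+2)$ is injective for $j\le-1$ and surjective for $j\ge-1$.
\item[(S2)] We have $\Lie G^e=\g^e$. The group $C^\circ$ is reductive, with Lie algebra $\g^e(0)$ and maximal torus $Z(L)^\circ$.
\end{itemize}

Lastly, let $A$ be the ring of Witt vectors of $\kk$, let $K$ be its field of fractions, and regard $G$ as a split group scheme over $A$.

\begin{Lemma}\label{L:specialize}
The set $G\cdot\g(\ge2)$ is closed. If $x\in\g_A$ lies in $G(\overline K)\cdot\g_{\overline K}(\ge2)$, then the reduction of $x$ modulo $p$ lies in $G\cdot\g(\ge2)$.
\end{Lemma}

\begin{proof}
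These sets are the geometric fibres over $A$ of the image of the morphism $G\times^P\g(\ge2)\to\g$. This morphism is proper, so its image is closed.
\end{proof}

\subsection{The two extra orbits}\label{ss:extra}

Let $e_0\in\g(2)^{\rm ss}$ and $v\in\g(3)\setminus[e_0,\g(1)]$. Then $e_0+v$ lies in the stratum of $e_0$, but not in its orbit. Indeed a conjugating element would lie in $P$, and its component in $G_\tau$ would fix $e_0$, so \eqref{e:Uj} would give $v\in[e_0,\g(1)]$.

Let $p=3$. If $G$ has type $G_2$, take $e_0$ to be a short root vector. The maps $\g(-3)\to\g(-1)\to\g(1)\to\g(3)$ given by $\ad e_0$ have structure constants $\pm1$, $\pm2$ and $\pm3$. So any non-zero $v\in\g(3)$ will do, and we obtain the orbit $\exG$, of height $3$. Its elements lie in no $\fsl_2$-triple, by \cite[Theorem 1.7]{ST}.

Now let $G$ have type $E_8$, and let $e_0$ be a Bala--Carter element with $L$ of type $A_7$. The fundamental coweight $\mu$ with centralizer $L$ gives a second grading $\g=\bigoplus_{|\ell|\le3}\g_\ell$. Here $\g_0=\fsl_8(\kk)\oplus\kk\,\dd\mu(1)$. As $\tau$-graded $\kk[e_0]$-modules, $\g_{\pm1}$, $\g_{\pm2}$ and $\g_{\pm3}$ are isomorphic to $\Lambda^3V$, $\Lambda^2V$ and $V$ respectively, where $V=\kk^8$.

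\begin{Lemma}\label{L:A7}
The map $\ad e_0$ is injective on $\g_\ell(j)$ if $j<0$ and $\ell\ne\pm1$, and also if $j\in\{-1,-5,-7\}$ and $\ell=\pm1$. The map $\ad e_0:\g_1(1)\to\g_1(3)$ is not surjective.
\end{Lemma}

\begin{proof}
The kernel of $e_0$ on $V\otimes V\iso\gl(V)$ is $\kk[e_0]$, which has no negative weights, and neither does its kernel on $V$. This deals with $\ell\ne\pm1$.

Since $\Lambda^3V$ is self-dual, it remains to show that the image of $e_0$ on $\Lambda^3V$ contains the weight spaces $7$, $5$ and $1$, but not the weight space $3$. Choose a basis of $V$ with $e_0v_i=v_{i-1}$, where $v_0=0$. Write $[ijk]$ for $v_i\wedge v_j\wedge v_k$, which has weight $27-2(i+j+k)$.

The images of $[128]$, $[137]$, $[146]$, $[236]$ are
\[
[127],\quad [127]+[136],\quad [136]+[145],\quad [136]+[235],
\]
and these span the weight space $7$. The images of $[156]$, $[147]$, $[138]$, $[237]$, $[345]$ are
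\[
[146],\quad [137]+[146],\quad [128]+[137],\quad [137]+[236],\quad [245],
\]
and these span the weight space $5$. The images of $[167]$, $[158]$, $[248]$, $[257]$, $[347]$, $[356]$ are
\begin{gather*}
[157],\quad [148]+[157],\quad [148]+[238]+[247],\\
[157]+[247]+[256],\quad [247]+[346],\quad [256]+[346],
\end{gather*}
and these span the weight space $1$, as $p\ne2$. Finally, consider the linear form on the weight space $3$ with value $1$ on $[138]$, $[156]$, $[345]$ and value $-1$ on $[147]$, $[237]$, $[246]$. It takes the value $-3=0$ on $e_0[247]$, and vanishes on the images of the other five basis vectors of weight $1$.
\end{proof}

So we may choose $v\in\g_1(3)\setminus[e_0,\g]$, and then $e_0+v$ represents $\exE$. Its height is $15$.

\section{Nilpotent elements of height at most \texorpdfstring{$2p-3$}{2p-3}}\label{S:inV}

In this section we prove Theorem~\ref{T:triples}(a). We begin by identifying the orbits in $\cV$.

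\subsection{The orbits in \texorpdfstring{$\cV$}{V} and their centralizers}

Conditions (i)--(iii) below are the ones excluded in the definition of $\cV$ given in \cite{GPST}.

\begin{Proposition}\label{P:V}
A Bala--Carter element $e$ lies outside $\cV$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $e^{[p]}\ne0$;
\item[(ii)] some $L_i$ has type $A_{p-1}$;
\item[(iii)] $G$ has type $G_2$, $p=3$ and $e$ has type $G_2(a_1)$.
\end{itemize}
If $e\in\cV$ and $p$ is bad, then either $p=3$ and each $L_i$ has rank one, or $p=5$ and each $e_i$ has type $A_1$, $A_2$, $A_3$ or $D_4(a_1)$.
\end{Proposition}

\begin{proof}
In case (i) we have $\g(2p)\ne0$, and in cases (ii) and (iii) we have $\g(2p-2)\ne0$. So assume that none of the three holds.

Suppose that $p$ is good. We may take $G$ to be standard. Assume that $m:=\hgt(e)\ge2p-2$, and take $0\ne x\in\g(-m)$. By (S1), $(\ad e)^{p-1}x$ is non-zero. It lies in $\g^e$, so its weight $2p-2-m$ is non-negative, and hence zero. Thus $I:=\g^e(0)\cap[e,\g]$ is a non-zero $C$-submodule of $\Lie C$.

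Now $I$ contains a weight vector for the maximal torus $Z(L)^\circ$ of $C$. If this is a root vector, with root $\gamma$, then applying the opposite root subgroup shows that $I$ contains $\dd\gamma^\vee(1)$, which is non-zero as $p>2$. In either case $I$ contains a non-zero $z\in\Lie Z(L)^\circ$. As $z$ is fixed by $Z(L)^\circ$, it lies in $[e,\fl]\sub\bigoplus\fl_i$, so some $\fl_i$ has non-zero centre. Since $p$ is good, $L_i$ has type $A_{sp-1}$ for some $s$. Here $e_i$ is regular and $e_i^{[p]}=0$, so $s=1$, contrary to assumption. Hence $e\in\cV$.

Suppose that $p$ is bad for $G$. We claim that it is good for each $L_i$. Over $\mathbb C$, the closure of every distinguished orbit contains the orbit $A_3$ in types $E_6$, $E_7$ and $E_8$, the orbit $A_5$ in type $E_8$, and the orbit $B_2$ in type $F_4$; see \cite[\S13.4]{Carter}. These three orbits are represented by sums of simple root vectors, which have non-zero $[p]$th power for $p=3$, $5$ and $3$ respectively. By Lemma~\ref{L:specialize} and \eqref{e:dense}, it follows that $e_i^{[p]}\ne0$ if $L_i$ has type $E$ or $F$ and $p$ is bad for $L_i$. A regular nilpotent element in type $G_2$ has non-zero $[3]$rd power, by Jacobson's formula, and $G_2(a_1)$ is excluded. This proves the claim.

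By the case already treated, each $e_i$ has height at most $2p-3$ in $\fl_i$. The distinguished diagrams with this property are those listed in the last assertion. The weighted Dynkin diagrams in \cite[\S13.1]{Carter} show that the resulting orbits of $G$ have height at most $3$ when $p=3$, and at most $7$ when $p=5$. So $e\in\cV$.
\end{proof}

For the rest of this section $e\in\cV$ is a Bala--Carter element.

\begin{Proposition}\label{P:cent}\leavevmode
\begin{enumerate}
\item There is a homomorphism $\phi:\SL_2(\kk)\to L$ which restricts to $\tau$ on the diagonal torus, and whose differential sends the standard nilpotent element to $e$.
\item We have $\g^e\sub\g(\ge0)$ and $\dim G^e=\dim\g^e$.
\item We have $[e,\g(j)]=\g(j+2)$ for all $j\ge0$, unless $p=3$ and $e$ is a short root element of $G_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition~\ref{P:V}, $p$ is good for $L$ and $e^{[p]}=0$. So (a) is the existence of optimal $\SL_2$-homomorphisms for the groups $L_i$, see \cite{Seitz} and \cite[Proposition 33]{McNinch}. In particular $e$ lies in a graded triple, and Lemma~\ref{L:Casimir} applies.

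Leave aside the exception in (c) for now. It suffices to show that $\ad e:\g(j)\to\g(j+2)$ is injective for $j<0$ and surjective for $j\ge0$. For then $P\cdot e$ is open in $\g(\ge2)$, and $\dim G^e=\dim P-\dim\g(\ge2)=\dim\g^e$. If $p$ is good, the required statement follows from (S1) and \S\ref{ss:cochar} for $j\ne-2,0$, and from Lemma~\ref{L:Casimir}(c) for $j=-2,0$.

If $p$ is bad, then by \S\ref{ss:sl2} it is enough to show that $\g$ is a tilting module for $\SL_2(\kk)$. We use the fact that a module for $\prod L_i$ is semisimple if all its composition factors are Weyl modules, see \cite[II.2.14]{JantzenRAG}. For $p=3$, each $L_i$ has rank one and has weights at most $2$ on $\g$. So $\g$ is a direct sum of tensor products of $V_1$, $V_2$ and $V_3$, and is tilting.

For $p=5$, the group $G$ has type $E_8$, so a root outside $L$ pairs to $0$ or $\pm1$ with every coroot of $L$. Hence $\g$ is a direct sum of the adjoint modules $\fl_i$, which are simple, and of tensor products of minuscule or trivial modules for the $L_i$. For $e_i$ of type $A_1$, $A_2$, $A_3$ or $D_4(a_1)$, the minuscule $L_i$-modules have $\tau_i$-weights at most $4$, so they are tilting for $\SL_2(\kk)$. Also $\fl_i$ is a summand of a tensor product of two of them. Again $\g$ is tilting.

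In the excepted case, the structure constants in \S\ref{ss:extra} show that $\g^e=\g^e(0)\oplus\g(>0)$, where $\g^e(0)$ is the Lie algebra of a long root $\SL_2(\kk)$ fixing $e$. Since $[e,\g(1)]=0$ and $\g(\ge4)=0$, the group $U$ fixes $e$ as well. This gives (b).
\end{proof}

\subsection{Classification of the \texorpdfstring{$\fsl_2$}{sl2}-triples}\label{ss:class}

Let $(e,h,f)$ be the graded triple given by $\phi$. As $\g^e(-2)=0$, the element $f$ is determined by $e$ and $\tau$, so $C$ fixes $f$ and preserves $B$. The image under $\phi$ of a Weyl group representative inverts $\tau$ and exchanges $e$ with $-f$. Hence
\begin{equation}\label{e:sym}
f\in G\cdot e,\qquad \g^f\sub\g(\le0),\qquad \dim B(j)=\dim B(-j).
\end{equation}
We put
\[
Y:=\g^e(p-2),\qquad W:=\g^e(p)=B(p).
\]
For $x\in W$ we have $[e,[f,x]]=[h,x]=0$. So $[f,W]\sub Y$, and $M=Y/[f,W]$ is a $C$-module. By \eqref{e:sym} its dimension is $\dim Y-\dim W$.

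\begin{Lemma}\label{L:h}
Every $\fsl_2$-triple $(e,h',f')$ is $R$-conjugate to one with $h'=h$.
\end{Lemma}

\begin{proof}
By \eqref{e:Ge} and Proposition~\ref{P:cent}(b) we have $\dim R=\dim\g^e(>0)$. For $j>0$ the image of $R\cap U_j$ in $\g(j)$ is a closed subgroup of $\g^e(j)$, by \eqref{e:Uj}. The dimensions of these images add up to $\dim R$, so each image is the whole of $\g^e(j)$.

The element $z:=h'-h$ lies in $\g^e\cap[e,\g]$, which is contained in $\g^e(>0)$ by Lemma~\ref{L:Casimir}(c). Run through $j=1,\dots,2p-3$ in increasing order, omitting $p$. At step $j$, let $z_j$ be the component of $z$ of weight $j$, and conjugate by an element of $R\cap U_j$ with image $j^{-1}z_j$. By \eqref{e:Uj} this removes $z_j$ and does not change the components of lower weight. So we may assume that $z\in\g^e(p)$.

Write $f'=f+w$. Then $[e,w]=z$, so the components of $w$ of weight other than $p-2$ lie in $\g^e$. Hence $w\in\g(\ge0)$. The relation $[h',f']=-2f'$ reads
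\[
[z,f]+([h,w]+2w)+[z,w]=0.
\]
The second term has no component of weight $p-2$, and the third lies in $\g(\ge p)$. So $[z,f]=0$, and $z=0$ by \eqref{e:sym}.
\end{proof}

Let $H$ be the stabilizer of $h$ in $G^e$.

\begin{Proposition}\label{P:bij}
The $\fsl_2$-triples of the form $(e,h,f')$ are those with $f'\in f+Y$. The group $H$ is isomorphic to $C\ltimes W$, where $C$ acts on $f+Y$ through its linear action on $Y$, and $x\in W$ acts as translation by $[x,f]$. Consequently the map in Theorem~\ref{T:triples}(a) is a bijection.
\end{Proposition}

\begin{proof}
The triple $(e,h,f+y)$ is an $\fsl_2$-triple exactly when $y\in\g^e$ and $[h,y]=-2y$. The only $j\equiv-2\pmod p$ with $0\le j\le2p-3$ is $p-2$, which gives the first assertion.

Clearly $C\sub H$. Let $1\ne u\in U$ fix $h$, with $u\in U_j\setminus U_{j+1}$. Then \eqref{e:Uj} shows that $p$ divides $j$, so $j=p$. The root subgroups of weight $p$ do fix $h$. As $\g(2p)=0$ they commute, and generate a subgroup isomorphic to $\g(p)$. It follows that this subgroup is the full stabilizer of $h$ in $U$. Since $\g(\ge2p-2)=0$, the element corresponding to $x\in\g(p)$ acts on $\g(\ge-2)$ as $1+\ad x$. It fixes $e$ exactly when $x\in W$, and it sends $f+y$ to $f+y+[x,f]$.

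So the $H$-orbits in $f+Y$ correspond to the $C$-orbits in $M$. By Lemma~\ref{L:h} they also correspond to the $G^e$-orbits of $\fsl_2$-triples with first entry $e$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:triples}(a)}

The next two lemmas give the remaining assertions.

\begin{Lemma}\label{L:blocks}
The number of Jordan blocks of $\ad e$ of size $p-1$ is $\dim M$.
\end{Lemma}

\begin{proof}
In each generalized eigenspace of $\Omega$, choose a basis of Jordan chains for $\ad e$ consisting of weight vectors. By \eqref{e:Casimir}, $\Omega$ acts on $\g^e(j)$ as $(j+1)^2$ and on $\g(i)/[e,\g(i-2)]$ as $(i-1)^2$. So for a chain running from weight $i$ to weight $j$, these two scalars are equal. If the chain has length $p-1$, then $i=j-2p+4$, so $(j+1)^2=(j+3)^2$ in $\kk$. Thus $j\equiv-2\pmod p$, and the chain lies in $B$. By Lemma~\ref{L:Casimir}(a) it lies in the odd part of $B$.

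By Lemma~\ref{L:Casimir}(a),(d) and Proposition~\ref{P:cent}(b), a chain in the odd part of $B$ starts in weight $-p$, $2-p$ or $p$, and ends in weight $p-2$ or $p$. None runs from $-p$ to $p$, as $(\ad e)^p=0$. So, of the $\dim Y$ chains ending in weight $p-2$, exactly $\dim B(-p)=\dim W$ start in weight $-p$. The others start in weight $2-p$, and these are precisely the chains of length $p-1$.
\end{proof}

\begin{Lemma}\label{L:partner}\leavevmode
\begin{enumerate}
\item If $y\in Y$ and $f+y\in\cV$, then $y\in[f,W]$.
\item If $M\ne0$, then $f+y$ is nilpotent for some $y\in Y\setminus[f,W]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $t^2\tau(t)\cdot(f+y)=f+t^py$. So if $f':=f+y$ is nilpotent, then $f+\kk^\times y\sub G\cdot f'$, and the closure of $G\cdot f'$ contains $f$ and hence $e$. By Proposition~\ref{P:bij}, it follows that $e\in\overline{G\cdot f'}$ for every $\fsl_2$-triple $(e,h',f')$ with $e\in\cV$ and $f'\in\cN$.

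Now suppose that $f'\in\cV$. As $f'$ lies in an $\fsl_2$-triple it is not in $\exG$, so the same conclusion applies to $(f',-h,e)$. Therefore $G\cdot f'=G\cdot f$, and the whole line $f+\kk y$ lies in this orbit. By Proposition~\ref{P:cent}(b) the tangent space to the orbit at $f$ is $[f,\g]$. Hence $y\in[f,\g(p)]\cap B=[f,W]$.

(b) The torus $Z(L)^\circ$ lies in $C$. Its fixed points in $Y$ lie in $\fl(p-2)$, which is zero as $p-2$ is odd. So a weight vector $y\in Y\setminus[f,W]$ for this torus has non-zero weight. Then $f$ is in the closure of $Z(L)^\circ\cdot(f+y)$, so $f+y$ is nilpotent.
\end{proof}

Proposition~\ref{P:bij}, \eqref{e:sym} and these two lemmas prove Theorem~\ref{T:triples}(a).

\begin{Remark}
Apart from the exception in Proposition~\ref{P:cent}(c), where $M=0$, we have
\[
\dim M=\dim\g(p-2)-2\dim\g(p)+\dim\g(p+2).
\]
So $\dim M$ is determined by the weighted Dynkin diagram. In particular $M=0$ for every even $e\in\cV$.
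\end{Remark}

\section{Nilpotent elements of height at least \texorpdfstring{$2p-2$}{2p-2}}\label{S:outV}

In this section we prove Theorem~\ref{T:triples}(b), and then deduce parts (a) and (b) of Theorem~\ref{T:main}.

\subsection{Twisting and lifting \texorpdfstring{$\fsl_2$}{sl2}-triples}

For an $\fsl_2$-triple $(e,h,f)$ and $c\in\kk$, put
\[
h_c:=h-2ce,\qquad f_c:=f+ch-c^2e.
\]
Then $(e,h_c,f_c)$ is the $\fsl_2$-triple obtained by twisting by the automorphism $\exp(c\ad e)$ of $\fsl_2(\kk)$.

\begin{Lemma}\label{L:twist}
Suppose that $h^{[p]}=h$. Then $h_c^{[p]}-h_c=-2c^pe^{[p]}$ and $f_c^{[p]}=f^{[p]}-c^{2p}e^{[p]}$. If $e^{[p]}\ne0$, then no two of the triples $(e,h_c,f_c)$ are $G^e$-conjugate.
\end{Lemma}

\begin{proof}
For a homomorphism of Lie algebras $\rho:\fsl_2(\kk)\to\g$, the map $x\mapsto\rho(x)^{[p]}-\rho(x^{[p]})$ is $p$-semilinear, by Jacobson's formula. This gives both identities. The last assertion follows from the first identity, because $G^e$ fixes $e^{[p]}$.
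\end{proof}

We need to know that $f_c$ can be made conjugate to $e$. For classical groups compare \cite[\S2.3]{GP}. The following argument also works in bad characteristic.

\begin{Proposition}\label{P:lift}
Let $G$ be simply connected, and let $e$ be a Bala--Carter element with $L=G$. Exclude the case where $p=3$ and $e$ has type $G_2(a_1)$. Then there is an $\fsl_2$-triple $(e,h,f)$ graded by $\tau$ such that $f_c\in G\cdot e$ for all but finitely many $c\in\kk$.
\end{Proposition}

\begin{proof}
Lift $e$ to $\tilde e\in\g_A(2)$. By \eqref{e:dense} and semicontinuity of the dimension of stabilizers, $\tilde e$ lies in the open $G_\tau(\overline K)$-orbit in $\g_{\overline K}(2)$. As $\tau$ is a Dynkin cocharacter, there is a unique $\fsl_2$-triple $(\tilde e,\tilde h,\tilde f)$ in $\g_K$ graded by $\tau$.

We claim that $\tilde f\in\g_A$. If $e$ is regular this is clear, since $\tau$ is an integral combination of simple coroots. So we may assume that $(G,p)\ne(G_2,3)$. Let $\kappa$ be the invariant form on $\g_A$ for which $\kappa(e_\alpha,e_{-\alpha})=1$ for the long root vectors of a Chevalley basis. For short roots the value is $2$, or $3$ in type $G_2$. So $\kappa$ pairs $\g_A(-2)$ and $\g_A(2)$ perfectly.

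The linear form $\kappa(\tilde h,\cdot)$ takes integer values on coroots and vanishes on the coroots of $G_\tau$. Its restriction to $\g_A(0)$ is therefore the differential of a character $\chi$ of $G_\tau$. The element $n=\exp(\tilde e)\exp(-\tilde f)\exp(\tilde e)$ normalizes $G_\tau$ and sends $\tilde h$ to $-\tilde h$, so $\chi(ngn^{-1})=\chi(g)^{-1}$. If $g\in G_\tau(\overline K)$ fixes $\tilde e$, then it fixes $\tilde f$ and commutes with $n$, so $\chi(g)^2=1$. Hence
\[
\Delta(g\cdot\tilde e):=\chi(g)^2
\]
defines a rational function on $\g_{\overline K}(2)$. It is Galois invariant, so it is defined over $K$.

Write $\Delta$ as a scalar multiple of $F_1/F_2$, where $F_1$ and $F_2$ are coprime polynomials over $A$ which are non-zero modulo $p$. By unique factorization $F_1$ and $F_2$ are semi-invariants of the connected group $G_\tau$. Their reductions are then non-zero semi-invariants, so they do not vanish on the dense orbit $G_\tau\cdot e$. Thus $F_1(\tilde e)$ and $F_2(\tilde e)$ are units, and the linear form
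\[
\delta:=\frac{\dd_{\tilde e}\Delta}{\Delta(\tilde e)}=\frac{\dd_{\tilde e}F_1}{F_1(\tilde e)}-\frac{\dd_{\tilde e}F_2}{F_2(\tilde e)}
\]
maps $\g_A(2)$ into $A$. For $x\in\g_K(0)$ we have
\[
\delta([x,\tilde e])=2\,\dd\chi(x)=2\kappa([\tilde e,\tilde f],x)=2\kappa(\tilde f,[x,\tilde e]).
\]
Since $[\g_K(0),\tilde e]=\g_K(2)$, this gives $\delta=2\kappa(\tilde f,\cdot)$. As $p>2$, the claim follows.

Let $(e,h,f)$ be the reduction of $(\tilde e,\tilde h,\tilde f)$. For $s\in A$ we have $\exp(s\ad\tilde f)\tilde e=\tilde e-s\tilde h-s^2\tilde f$. By Lemma~\ref{L:specialize}, the curve $x(s):=e-sh-s^2f$, for $s\in\kk$, lies in $G\cdot\g(\ge2)$. The orbit $G\cdot e$ is open in this variety by \eqref{e:dense}, and it contains $x(0)$. So it contains $x(s)$ for all but finitely many $s$. Finally $f_c=-c^2x(c^{-1})$ for $c\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:triples}(b)}

We treat Bala--Carter elements first, and then the orbit $\exE$.

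\begin{Proposition}\label{P:infinite}
Let $e\notin\cV$ be a Bala--Carter element. Then there are infinitely many $G$-orbits of $\fsl_2$-triples whose first and last entries lie in $G\cdot e$.
\end{Proposition}

\begin{proof}
By \S\ref{ss:cochar} we may assume that $G$ is simply connected, and then so is each $L_i$. We go through the cases of Proposition~\ref{P:V}.

In case (i), apply Proposition~\ref{P:lift} to each $e_i\in\fl_i$ and add the resulting triples. We obtain a graded triple $(e,h,f)$ with $f_c\in L\cdot e$ for all but finitely many $c$. Now use Lemma~\ref{L:twist}.

In case (ii), say $L_1\iso\SL_p(\kk)$. For $d\in\kk$, the baby Verma module of highest weight $d$ gives an $\fsl_2$-triple $(e(d),h(d),f(d))$ in $\fl_1$. On a basis $v_0,\dots,v_{p-1}$ it acts by
\[
e(d)v_i=i(d-i+1)v_{i-1},\qquad h(d)v_i=(d-2i)v_i,\qquad f(d)v_i=v_{i+1},
\]
where $v_{-1}=v_p=0$. For $d\notin\mathbb F_p$ both $e(d)$ and $f(d)$ are regular nilpotent in $\fl_1$. For each $i>1$, use Proposition~\ref{P:lift} to fix an $\fsl_2$-triple in $\fl_i$ with first and last entries in $L_i\cdot e_i$. Adding up, we get triples with first and last entries in $L\cdot e$. Their middle entries have the form $h'+dz$. Here $z$ is the identity matrix in $\fl_1$, so it is non-zero, semisimple and commutes with $h'$. These elements have infinitely many different characteristic polynomials in a faithful representation of $G$, so they meet infinitely many $G$-orbits.

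In case (iii), $e$ is conjugate to a regular nilpotent element in the Lie algebra of the long root subgroup $\SL_3(\kk)$, see \cite[\S2.2]{GPST}. The argument for case (ii) applies with this subgroup in place of $L_1$.
\end{proof}

\begin{Proposition}\label{P:A7}
Let $e\in\exE$. The $\fsl_2$-triples $(e,h,f)$ with $f\in\cN$ form infinitely many $G^e$-orbits. The number of orbits with $f\in G\cdot e$ is zero or infinite.
\end{Proposition}

\begin{proof}
Take $e=e_0+v$ as in \S\ref{ss:extra}. The cocharacter $\mu$ contracts $e$ to $e_0$, so $e^{[3]}\ne0$. Put $\sigma:=\tau-\mu$. Then $\g(j,\sigma)=\bigoplus_\ell\g_\ell(j+\ell,\tau)$, and $e\in\g(2,\sigma)$. We claim that
\begin{equation}\label{e:A7}
\g^e(-6,\sigma)=0\qquad\text{and}\qquad\g^e(0,\sigma)\sub\g_1\oplus\g_2\oplus\g_3.
\end{equation}
Let $0\ne z\in\g^e$, with components $z_\ell\in\g_\ell$, and take $\ell$ minimal with $z_\ell\ne0$. Then $[e_0,z_\ell]=0$. By Lemma~\ref{L:A7} this is impossible for $z\in\g(-6,\sigma)$, and it forces $\ell\ge0$ for $z\in\g(0,\sigma)$. If $\ell=0$ in the latter case, then $z_0$ is a non-zero multiple of $\dd\mu(1)$. The equation $[z_0,v]+[z_1,e_0]=0$ then contradicts the choice of $v$. This proves \eqref{e:A7}.

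In type $E_8$ the form $\kappa$ is non-degenerate on $\g$, and the orthogonal complement of $\g^e(0,\sigma)$ in $\g(0,\sigma)$ is $[e,\g(-2,\sigma)]$. By \eqref{e:A7} this complement contains $\dd\sigma(1)\in\g_0$. So there is an $\fsl_2$-triple $(e,h,f)$ graded by $\sigma$, and $f^{[3]}\in\g^e(-6,\sigma)=0$. By Lemma~\ref{L:twist} the triples $(e,h_c,f_c)$ are pairwise non-conjugate, and each $f_c$ is nilpotent.

Now suppose that the number of $G$-orbits of $\fsl_2$-triples with first and last entries in $G\cdot e$ is finite and non-zero, and let $(e,h',f')$ be such a triple. The group $\kk^\times$ permutes these orbits by $(x,y,z)\mapsto(tx,y,t^{-1}z)$. As it is divisible, it fixes each of them. So the group
\[
\{(g,t)\in G\times\kk^\times\mid g\cdot e=te,\ g\cdot f'=t^{-1}f'\}
\]
maps onto $\kk^\times$, and so does one of its maximal tori. Hence there are a cocharacter $\nu$ and an integer $m>0$ with $e\in\g(m,\nu)$ and $f'\in\g(-m,\nu)$.

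The group $G^e$ contains no non-trivial torus. Otherwise $e$ would lie in a proper Levi subalgebra, which has no factor of type $G_2$ or $E_8$, and so $e$ would be conjugate to a Bala--Carter element. Thus the images of $\nu$ and $\sigma$ are maximal tori of the stabilizer of the line $\kk e$, and are conjugate in it. We may therefore assume that $f'\in\g(-2,\sigma)$. But then $(f')^{[3]}\in\g^e(-6,\sigma)=0$, which contradicts $f'\in G\cdot e$.
\end{proof}

Propositions~\ref{P:infinite} and \ref{P:A7} prove Theorem~\ref{T:triples}(b).

\subsection{Deduction of Theorem~\ref{T:main}(a) and (b)}

A $G$-stable subset of $\cV$ which avoids $\exG$ has the $\fsl_2$-property, by Theorem~\ref{T:triples}(a). Conversely, let $\cX$ have the $\fsl_2$-property. Then $\cX$ avoids $\exG$, and by Theorem~\ref{T:triples}(b) the only orbit outside $\cV$ that it could contain is $\exE$.

Suppose that $\cX$ contains $e\in\exE$, and take an $\fsl_2$-triple $(e,h,f)$ with $f\in\cX$. If $f\in\exE$, then the fibre of \eqref{e:map} over $G\cdot e$ is infinite, by Proposition~\ref{P:A7}. Otherwise $f\in\cV$, so $f$ is the first entry of a triple whose last entry lies in $G\cdot f$. This triple is not conjugate to $(f,-h,e)$, so the fibre over $G\cdot f$ has at least two elements. In both cases we have a contradiction, and (a) is proved.

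In (b), condition (iii) implies that $e\in\cV$ and $M=0$, which gives (i). Clearly (i) implies (ii). If (ii) holds, then $e\in\cV$ by Theorem~\ref{T:triples}(b), and $M=0$ by the last assertion of Theorem~\ref{T:triples}(a). This gives (iii).

\section{The number of orbits of \texorpdfstring{$\fsl_2$}{sl2}-triples}\label{S:count}

In this section we make Theorem~\ref{T:triples}(a) explicit for classical groups, prove Theorem~\ref{T:main}(c), and show that the latter can fail for bad $p$. We keep the notation of \S\ref{ss:class}.

\subsection{The classical groups}\label{ss:classical}

Let $G$ be one of the simple groups $\SL(V)$, $\Sp(V)$ or $\SO(V)$, and let $e$ have Jordan type $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ on $V$. Then $\hgt(e)=2\lambda_1-2$ in the first two cases, and $\hgt(e)=\max(\lambda_1+\lambda_2-2,\,2\lambda_1-4)$ in the third. So $e\in\cV$ if and only if
\begin{equation}\label{e:classV}
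\lambda_1<p\ \text{ for }\SL(V)\text{ and }\Sp(V),\qquad \lambda_1\le p\text{ and }\lambda_2<p\ \text{ for }\SO(V),
\end{equation}
in agreement with \cite[Theorem 1.1]{GP}.

Let $e\in\cV$. As a module for $\SL_2(\kk)\times C$ we have $V=\bigoplus_{a\le p}V_a\otimes N_a$, where $\dim N_a$ is the multiplicity of $a$ in $\lambda$. For $\SL(V)$, the group $C$ is $\prod\GL(N_a)$ up to scalars. For $\Sp(V)$, the space $N_a$ is orthogonal for even $a$ and symplectic for odd $a$, and for $\SO(V)$ it is the other way round. In these two cases $C$ is the intersection of $G$ with the product of the isometry groups of the $N_a$; see \cite[Section 3]{JantzenNO}. We have
\begin{equation}\label{e:glV}
\gl(V)=\bigoplus_{a,b}(V_a\otimes V_b)\otimes\Hom(N_a,N_b).
\end{equation}
A summand contributes to $M$ exactly when the list \eqref{e:CG} contains $p-2$ but not $p$, that is, when $a+b=p$. As $p$ is odd, this forces $a\ne b$. Since $\g\iso S^2V$ for $\Sp(V)$ and $\g\iso\Lambda^2V$ for $\SO(V)$, we obtain
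\[
M\iso\bigoplus_{a+b=p}\Hom(N_a,N_b)\ \text{ for }\SL(V),\qquad
M\iso\bigoplus_{a+b=p,\ a<b}N_a\otimes N_b\ \text{ otherwise}.
\]

\begin{Corollary}\label{C:classical}
Let $e\in\cN$ have Jordan type $\lambda$. Let $r$ be the number of sets $\{a,p-a\}$ such that both $a$ and $p-a$ are parts of $\lambda$. The number of $G^e$-orbits of $\fsl_2$-triples $(e,h,f)$ in $\g$ is $2^r$ if \eqref{e:classV} holds and
\begin{itemize}
\item $G=\SL(V)$ and $r=0$; or
\item $G=\Sp(V)$ and the even member of each of these sets has multiplicity one in $\lambda$; or
\item $G=\SO(V)$ and the odd member of each of these sets has multiplicity one in $\lambda$.
\end{itemize}
In all other cases the number is infinite.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:triples} we may assume \eqref{e:classV}, and count $C$-orbits in $M$. In the listed cases $M$ is the sum of the natural modules for $r$ different symplectic factors of $C$, so there are $2^r$ orbits. In the other cases there is a non-constant invariant. For $\SL(V)$ we take the trace of the composite on $\Hom(N_a,N_b)\oplus\Hom(N_b,N_a)$. Otherwise there is a summand $N_a\otimes N_b$ with, say, $N_a$ orthogonal of dimension at least two. Contracting $y\otimes y$ with the symplectic form on $N_b$ gives an element of $\Lambda^2N_a\iso\mathfrak{so}(N_a)$, and we take the trace of its square.
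\end{proof}

\begin{Remark}
The groups $\GL(V)$ and $\mathrm O(V)$ are also treated in \cite{GP}, and Theorems~\ref{T:main} and \ref{T:triples} carry over to them from $\SL(V)$ and $\SO(V)$. For $\GL(V)$ the triples and orbits do not change. For $\mathrm O(V)$ the groups $C$ and $G^e=C\ltimes R$ are enlarged by index at most two, and $C$ still acts linearly on $M$.
\end{Remark}

\subsection{Proof of Theorem~\ref{T:main}(c)}

Let $p$ be good. By Theorem~\ref{T:triples}(b) and Proposition~\ref{P:bij}, we must show that $H$ has finitely many orbits in $(f+Y)\cap\cN$ when $e\in\cV$. By \S\ref{ss:cochar} this statement is unchanged if we replace $G$ by the standard group of the same type, and we do so. Put $\fc:=\Lie C=\g^e(0)$.

\begin{Lemma}\label{L:split}
There is a $C^\circ$-stable complement $Y'$ to $Y$ in $B(p-2)$, and $(\ad f)^{p-1}Y'=B(-p)$.
\end{Lemma}

\begin{proof}
The map $\ad e:B(p-2)\to W$ is surjective with kernel $Y$, and we need it to split. For classical $G$ this follows from \eqref{e:glV}, since $e$ and $C$ act on different tensor factors and $\g$ is a summand of the $G$-module $\gl(V)$. For exceptional $G$, Lawther--Testerman \cite[Sections 8 and 11]{LT} show that $\Lie R=\g^e(>0)$ is a direct sum of tilting modules for $C^\circ$. So its summands $Y$ and $W$ are tilting, and $\Ext^1_{C^\circ}(W,Y)=0$.

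By symmetry $\ad f:B(2-p)\to B(-p)$ is surjective. So $(\ad f)^{p-1}B(p-2)=B(-p)$, by Lemma~\ref{L:Casimir}(d). For $y\in Y$ we have $[e,(\ad f)^iy]=i(p-1-i)(\ad f)^{i-1}y$. Hence $(\ad f)^{p-1}Y\sub\g^e(-p)=0$, and the second assertion follows.
\end{proof}

\begin{Lemma}\label{L:tangent}
Let $y\in Y$ and $f'=f+y$. Then $[f',\g]\cap Y\sub[\fc,y]+[f,W]$.
\end{Lemma}

\begin{proof}
Suppose that $[f',x]\in Y$. Since $\ad f'$ lowers weights by $2$ modulo $p$, we may assume that $x=x_{-p}+x_0+x_p$ with $x_j\in\g(j)$. The component of $[f',x]$ of weight $-p-2$ is $[f,x_{-p}]$, so $x_{-p}\in\g^f(-p)=B(-p)$. Choose $b\in Y'$ with $(\ad f)^{p-1}b=x_{-p}$. Then
\[
x':=x-(\ad f')^{p-1}b=x_0'+x_p'\in\g(0)\oplus\g(p).
\]
The element $(f')^{[p]}$ commutes with $e$ and $h$, so it lies in $z+W$ for some $z\in\fc$. As $[W,b]\sub\g(2p-2)=0$, we obtain
\begin{equation}\label{e:tangent}
[f',x']=[f',x]-[z,b],\qquad\text{with }[f',x]\in Y\text{ and }[z,b]\in Y'.
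\end{equation}
In particular $[f',x']\in B(p-2)$. Its component of weight $-2$ is $[f,x_0']$, so $x_0'\in\g^f(0)=\fc$. Hence $[f',x']=[y,x_0']+[f,x_p']$, and projecting to $B$ allows us to replace $x_p'$ by an element of $W$. So $[f',x']\in[\fc,y]+[f,W]\sub Y$. Now \eqref{e:tangent} gives $[z,b]\in Y\cap Y'=0$, so $[f',x]=[f',x']$, and the lemma follows.
\end{proof}

Let $\cO$ be a nilpotent orbit, let $X$ be an irreducible component of $\cO\cap(f+Y)$, and let $f'=f+y\in X$. By (S2) we have $T_{f'}\cO=[f',\g]$. So Lemma~\ref{L:tangent} and Proposition~\ref{P:bij} give
\[
T_{f'}X\sub[f',\g]\cap Y\sub[\fc,y]+[f,W]\sub T_{f'}(H^\circ\cdot f').
\]
Thus every $H^\circ$-orbit in $X$ is open, and $X$ is a single orbit. There are only finitely many choices of $\cO$ and $X$. This completes the proof of Theorem~\ref{T:main}.

\subsection{An example in bad characteristic}

We end by showing that Theorem~\ref{T:main}(c) needs its hypothesis on $p$.

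\begin{Proposition}
Let $G$ have type $F_4$, let $p=3$, and let $e\in\cV$ have type $A_1+\tilde A_1$. Then the $\fsl_2$-triples $(e,h',f')$ with $f'\in\cN$ form infinitely many $G^e$-orbits.
\end{Proposition}

\begin{proof}
The weighted Dynkin diagram of $e$ is $0100$, so the derived subgroup of $G_\tau$ is $\SL(E)\times\SL(F)$ with $\dim E=2$ and $\dim F=3$. We have $\g(1)\iso E\otimes S^2F$, $\g(2)\iso S^2F^*$ and $\g(3)\iso E$. The element $e$ is a non-degenerate quadratic form, so $C^\circ=\SL(E)\times\SO(F)$. We view this as a quotient of $\SL_2(\kk)\times\SL_2(\kk)$.

By Proposition~\ref{P:cent}(c), the character of $M$ is that of $\g(1)$ minus twice that of $\g(3)$. So the weights of $M$ are $(\pm1,\pm4)$ and $(\pm1,\pm2)$. By Steinberg's tensor product theorem, $M$ is the simple module $V_2\boxtimes(V_2\otimes V_2^{[1]})$, where $[1]$ denotes the Frobenius twist. Choose weight vectors $w_{a,b}\in M$, and for $t\in\kk$ put
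\[
y_t:=w_{1,-2}+w_{-1,4}+t\,w_{1,2}.
\]
The cocharacter $(3,1)$ has weights $1$, $1$ and $5$ on the three terms. The orthogonal cocharacter $(1,-3)$ has weights of opposite signs on the first two. So $(3,1)$ is optimal for $y_t$, by the Kirwan--Ness criterion, see \cite[\S2.2]{Premet}. An element of $C^\circ$ taking $y_t$ to $y_{t'}$ therefore lies in the standard Borel subgroup.

The unipotent radical of this subgroup changes $y_t$ only by multiples of $w_{1,4}$. Since $(1,2)=3(1,-2)+2(-1,4)$, an element of the maximal torus which fixes $w_{1,-2}$ and $w_{-1,4}$ also fixes $w_{1,2}$. Hence $t=t'$, and the $y_t$ meet infinitely many $C$-orbits.

Finally, lift $y_t$ to an element $y\in Y$ with positive weights for $(3,1)$. This cocharacter contracts $f+y$ to $f$, so $f+y$ is nilpotent. The result now follows from Theorem~\ref{T:triples}(a).
\end{proof}

\begin{thebibliography}{GPST}

\bibitem[Ca]{Carter} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

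\bibitem[CP]{CP} M.~C.~Clarke and A.~Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. \textbf{191} (2013), 631--669.

\bibitem[GP]{GP} S.~M.~Goodwin and R.~Pengelly, \emph{On $\fsl_2$-triples for classical algebraic groups in positive characteristic}, Transform. Groups, doi:10.1007/s00031-022-09722-y; arXiv:2108.04286.

\bibitem[GPST]{GPST} S.~M.~Goodwin, R.~Pengelly, D.~I.~Stewart and A.~R.~Thomas, \emph{Monogamous subvarieties of the nilpotent cone}, Pacific J. Math. \textbf{336} (2025), 161--180.

\bibitem[HS]{HS} D.~F.~Holt and N.~Spaltenstein, \emph{Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 330--350.

\bibitem[Ja1]{JantzenRAG} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ja2]{JantzenNO} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. \textbf{228}, Birkh\"auser, 2004, 1--211.

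\bibitem[Ko]{Kostant} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[LT]{LT} R.~Lawther and D.~M.~Testerman, \emph{Centres of centralizers of unipotent elements in simple algebraic groups}, Mem. Amer. Math. Soc. \textbf{210} (2011), no.~988.

\bibitem[LS]{LS} M.~W.~Liebeck and G.~M.~Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. \textbf{180}, Amer. Math. Soc., 2012.

\bibitem[Mc]{McNinch} G.~J.~McNinch, \emph{Optimal $\SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem[PT]{PT} R.~Pengelly and D.~M.~Testerman, \emph{Unicity of $A_1$-subgroups associated to unipotent elements in simple algebraic groups}, arXiv:2311.12512.

\bibitem[Po]{Pommerening} K.~Pommerening, \emph{\"Uber die unipotenten Klassen reduktiver Gruppen II}, J. Algebra \textbf{65} (1980), 373--398.

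\bibitem[Pr]{Premet} A.~Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem[Ri]{Richardson} R.~W.~Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. \textbf{86} (1967), 1--15.

\bibitem[SK]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Se]{Seitz} G.~M.~Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

\bibitem[St]{Stewart} D.~I.~Stewart, \emph{On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilizers}, LMS J. Comput. Math. \textbf{19} (2016), 235--258; corrected version, arXiv:1508.02918.

\bibitem[ST]{ST} D.~I.~Stewart and A.~R.~Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. Lond. Math. Soc. \textbf{116} (2018), 68--100.

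\bibitem[Stu]{Stuhler} U.~Stuhler, \emph{Unipotente und nilpotente Klassen in einfachen Gruppen und Liealgebren vom Typ $G_2$}, Indag. Math. \textbf{33} (1971), 365--378.

\end{thebibliography}

\end{document}
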